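\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\hA}{\widehat{\mathfrak A}}
\newcommand{\Roe}{C_u^\ast}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{The classification of Tauberian algebras in quantum harmonic analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
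Tauberian theorems for operators deduce compactness from the vanishing of a Berezin transform, provided that the operator is suitably localized. We prove a general converse. Consider any frame whose vectors are bounded below in norm, and any $C^\ast$-algebra containing its multipliers and the compact operators. The Berezin transform detects compactness of the positive elements if and only if the algebra is the algebra of \emph{band-dominated operators} for a coarse structure with \emph{property A}. This structure is unique, and no geometry is assumed in advance. On the phase space $\R^{2n}$, we thereby determine all algebras containing the uniformly continuous operators in which Pitt's theorem yields compactness of positive operators. Without positivity, the uniformly continuous operators form the only such algebra. Finally, we obtain Tauberian theorems and counterexamples for algebras generated by metaplectic operators.
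\end{abstract}

\section{Introduction}

A Tauberian theorem recovers the behaviour of an object from that of its averages, under a side condition. In Werner's \emph{quantum harmonic analysis} \cite{Werner}, the object is a bounded operator $B$ on $\cH=L^2(\R^n)$. Its average is the convolution $A\ast B$ with a trace class operator $A$, a function on phase space which generalizes the Berezin transform. The usual side condition is membership in the algebra $\cC_1(\cH)$ of operators on which the phase space shifts act norm continuously. If $A$ is regular in Wiener's sense and $B\in\cC_1(\cH)$, then
\begin{align}\label{eq:pitt}
A\ast B\in C_0(\R^{2n})\quad\Longrightarrow\quad B\text{ is compact}.
\end{align}
Luef and Skrettingland \cite{LS} identified this as the operator form of Pitt's supplement to Wiener's Tauberian theorem.

Fulsche, Luef and Werner \cite{FLW} asked whether the side condition is optimal. They found a larger class, the slowly oscillating operators $\cC_1(\cH)+B_0(\cH)$, on which a Pitt-type theorem holds. Its conclusion is that $B$ lies in $B_0(\cH)$, and they showed that this space contains non-compact operators. So it remains to find the algebras on which \eqref{eq:pitt} itself is true.

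The same problem lies behind many compactness criteria in operator theory. The theorem of Axler and Zheng \cite{AZ} was extended to full Toeplitz algebras \cite{Suarez,BI}, to sufficiently and weakly localized operators \cite{XZ,IMW}, and to localized frames \cite{BM}. In each case a metric is given, and the operators are approximable by ones whose matrices decay away from the diagonal. These are sufficient conditions. They leave open whether an algebra could obey a Tauberian theorem for some unrelated reason.

We show that it cannot. Let $(f_x)_{x\in X}$ be any frame with $\inf_x\|f_x\|>0$, indexed by a set without further structure. Let $\fA$ be a $C^\ast$-algebra containing the frame multipliers and the compact operators. Assume only that
\begin{align*}
0\le B\in\fA,\quad \langle Bf_x,f_x\rangle\to0\quad\Longrightarrow\quad B\text{ is compact}.
\end{align*}
Theorem \ref{thm:main} says that $X$ then carries a unique large scale geometry for which $\fA$ is exactly the algebra of band-dominated operators, and that this geometry has Yu's property A. Conversely, each such geometry compatible with the frame gives an algebra of this kind. Thus the Tauberian theorem forces localization. It also forces nuclearity, and a Tauberian theorem for every closed ideal of $\fA$.

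On phase space, this settles the optimality question for $C^\ast$-algebras containing $\cC_1(\cH)$. Those in which \eqref{eq:pitt} holds for positive $B$ correspond to the enlargements of the Euclidean coarse structure with property A (Theorem \ref{thm:qha}). The only one in which it holds for all $B$ is $\cC_1(\cH)$ (Theorem \ref{thm:max}). The first class is rich. For instance, it contains the algebra generated by $\cC_1(\cH)$ and the metaplectic operators of $\mathrm{Sp}(2n,\Z)$ when $n=1$, but not when $n\ge2$.

The proof uses three known results: the paving theorem of Marcus, Spielman and Srivastava \cite{MSS}, and two theorems on a given metric space, due to Roe and Willett \cite{RW} and to \v Spakula and Zhang \cite{SZ}. Our task is to produce the space, and to show that it accounts for the whole algebra. The closest earlier result of this type is by White and Willett \cite{WW}, who reconstruct a coarse structure from a Cartan subalgebra. Their hypotheses include that the algebra is generated by normalizers of the diagonal. This may fail for a $C^\ast$-algebra containing the diagonal (see \cite{BES} for one that is not a uniform Roe algebra), and here it is part of the conclusion.

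Section \ref{sec:frames} treats general frames. Section \ref{sec:qha} applies the result to quantum harmonic analysis, where we restrict ourselves to the phase space $\R^{2n}$. Section \ref{sec:meta} deals with metaplectic operators. A list of notation is given at the end.

\section{Tauberian algebras and band-dominated operators}\label{sec:frames}

Throughout, $X$ is a countably infinite set. We fix an enumeration and let $F_k$ be the set of its first $k$ points. By $x\to\infty$ we mean that $x$ leaves every finite set. The standard basis of $\ell^2(X)$ is $(e_x)$, and $T\in\cL(\ell^2(X))$ has the entries $T_{xy}=\langle Te_y,e_x\rangle$. We identify $\ell^\infty(X)$ with the diagonal operators, write $\chi_Y$ for the indicator function of $Y\subset X$, and write $\Delta(T)$ for the diagonal of $T$. Rank one operators are denoted by $(f\otimes g)h=\langle h,g\rangle f$.

\subsection{Coarse structures, ghosts and paving}

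General references for the following notions are \cite{Roe03,BO}. We call $E\subset X\times X$ \emph{sparse} if the number of its points in any one row or column is bounded by a constant. By greedy colouring, a sparse set is a finite disjoint union of graphs $\{(\tau(y),y):y\in Z\}$ of injective maps $\tau:Z\to X$, $Z\subset X$. Each such graph has a partial isometry $v$, given by $ve_y=e_{\tau(y)}$ for $y\in Z$ and $ve_y=0$ otherwise.

\begin{defn}
A \emph{coarse structure} on $X$ is a family $\cE$ of sparse sets which contains the diagonal and all finite sets, and is closed under subsets, finite unions, and inversion and composition of relations. The \emph{uniform Roe algebra} $\Roe(\cE)$ is the norm closure of the bounded operators whose matrices are supported in a member of $\cE$. Its elements are called \emph{band-dominated}.

The structure $\cE$ has \emph{property A} if for all $E\in\cE$ and $\varepsilon>0$ there are probability vectors $\xi_x\in\ell^1(X)$, $x\in X$, such that
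\begin{align*}
\{(x,y):\xi_x(y)\ne0\}\in\cE,\qquad \|\xi_x-\xi_y\|_1\le\varepsilon\quad\text{for }(x,y)\in E.
\end{align*}
\end{defn}

In the usual terminology, our coarse structures are the connected and uniformly locally finite ones. A metric $d$ on $X$ has \emph{bounded geometry} if all the sets $\{(x,y):d(x,y)\le r\}$ are sparse. Their subsets then form a coarse structure $\cE_d$.

For a bounded operator $T$ and $\varepsilon>0$, the set
\begin{align*}
E_\varepsilon(T):=\{(x,y):|T_{xy}|\ge\varepsilon\}
\end{align*}
is sparse, since each row and column contains at most $\|T\|^2/\varepsilon^2$ of its points. One calls $T$ a \emph{ghost} if all these sets are finite. We can now state the three results on which we rely. The first is the solution of the Kadison--Singer problem in its paving form.

\begin{thm}[\cite{MSS}]\label{thm:paving}
For $T\in\cL(\ell^2(X))$ and $\varepsilon>0$, there is a finite partition $X=X_1\cup\dots\cup X_m$ with $\|\sum_i\chi_{X_i}T\chi_{X_i}-\Delta(T)\|\le\varepsilon$.
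\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{RW}}]\label{thm:RW}
Let $d$ have bounded geometry. If every ghost in $\Roe(\cE_d)$ is compact, then $\cE_d$ has property A.
\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{SZ}}]\label{thm:SZ}
Let $d$ have bounded geometry and let $\cE_d$ have property A. Suppose that $T\in\cL(\ell^2(X))$ is \emph{quasi-local}, that is,
\begin{align*}
\lim_{r\to\infty}\ \sup\{\|\chi_YT\chi_Z\|:\ Y,Z\subset X,\ d(Y,Z)>r\}=0.
\end{align*}
Then $T\in\Roe(\cE_d)$.
\end{thm}

We also need the following standard substitute for Fej\'er's theorem.

\begin{lem}\label{lem:fejer}
Let $\cE$ have property A. Every $T\in\Roe(\cE)$ is a norm limit of operators $T'$ which are supported in members of $\cE$ and satisfy $|T'_{xy}|\le|T_{xy}|$ for all $x,y$. In particular, every ghost in $\Roe(\cE)$ is compact.
\end{lem}
\begin{proof}
Let $S$ be close to $T$ and supported in $E\in\cE$, where $E$ has at most $N$ points in each row and column. Choose $(\xi_x)$ for $E$ and $\varepsilon$, and put $\kappa(x,y)=\langle\sqrt{\xi_x},\sqrt{\xi_y}\rangle$. This kernel is positive definite and equals $1$ on the diagonal, so entrywise multiplication by it is a contraction. Its support lies in $\cE$, and $0\le1-\kappa\le\varepsilon$ on $E$. For $T'_{xy}=\kappa(x,y)T_{xy}$, Schur's test gives
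\begin{align*}
\|T-T'\|\le2\|T-S\|+N\varepsilon\|S\|,
\end{align*}
which can be made arbitrarily small. If $T$ is a ghost, then $T'$ is a ghost with sparse support, hence compact.
\end{proof}

\subsection{The main result for frames}

Let $(f_x)_{x\in X}$ be a Parseval frame of a Hilbert space $\cH$ with
\begin{align*}
c:=\inf_{x\in X}\|f_x\|^2>0.
\end{align*}
Thus $Vh=(\langle h,f_x\rangle)_{x\in X}$ defines an isometry $V:\cH\to\ell^2(X)$, and $V^\ast e_x=f_x$. The Gram matrix $P=VV^\ast$ is a projection. For $B\in\cL(\cH)$, the operator $VBV^\ast$ has the entries $\langle Bf_y,f_x\rangle$. The \emph{multipliers} of the frame are the operators
\begin{align*}
V^\ast aV=\sum_{x\in X}a(x)\,f_x\otimes f_x,\qquad a\in\ell^\infty(X).
\end{align*}
They play the role of Toeplitz operators.

\begin{defn}
A $C^\ast$-algebra $\fA\subset\cL(\cH)$ is \emph{admissible} if it contains the compact operators $\cK(\cH)$ and all multipliers. An admissible algebra is \emph{Tauberian} if every positive $B\in\fA$ with $\lim_{x\to\infty}\langle Bf_x,f_x\rangle=0$ is compact.
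\end{defn}

\begin{rem}
The Parseval condition is only a normalization. For a general frame, the frame operator $S$ is an invertible multiplier, so $B\mapsto S^{-1/2}BS^{-1/2}$ is a bijection of each admissible algebra. Passing to the Parseval frame $(S^{-1/2}f_x)$ therefore keeps the algebra admissible and does not affect whether it is Tauberian. Hence Gabor frames, wavelet frames and frames of normalized reproducing kernels are all covered, with no decay assumption.
\end{rem}

We call a coarse structure $\cE$ \emph{compatible} with the frame if $P\in\Roe(\cE)$. In this case
\begin{align*}
\cC(\cE):=\{B\in\cL(\cH):VBV^\ast\in\Roe(\cE)\}
\end{align*}
is an admissible algebra. In the other direction, for an admissible algebra $\fA$ we let $\cE(\fA)$ be the coarse structure generated by the sets
\begin{align*}
E_\varepsilon(VBV^\ast)=\{(x,y):|\langle Bf_y,f_x\rangle|\ge\varepsilon\},\qquad B\in\fA,\ \varepsilon>0.
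\end{align*}

\begin{thm}\label{thm:main}
The map $\cE\mapsto\cC(\cE)$ is a bijection from the compatible coarse structures with property A onto the Tauberian algebras. Its inverse is $\fA\mapsto\cE(\fA)$, and both maps preserve inclusions.
\end{thm}

The proof needs some preparation. The first three lemmas hold for every admissible algebra $\fA$. We transfer $\fA$ to $\ell^2(X)$ by setting
\begin{align*}
\hA:=\overline{\operatorname{span}}\,\{aVBV^\ast b:\ B\in\fA,\ a,b\in\ell^\infty(X)\}.
\end{align*}

\begin{lem}\label{lem:dilation}
The space $\hA$ is a $C^\ast$-algebra containing $\ell^\infty(X)$, $P$ and the compact operators, and $V^\ast\hA V=\fA$. Moreover, there are projections $p_1,\dots,p_m\in\ell^\infty(X)$ such that $D=\sum_ip_iPp_i$ is invertible in $\hA$ and
\begin{align}\label{eq:recover}
DTD=\sum_{i,j=1}^mp_iV\,(V^\ast p_iTp_jV)\,V^\ast p_j\qquad\text{for all }T\in\cL(\ell^2(X)).
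\end{align}
\end{lem}
\begin{proof}
We have $V^\ast aV\in\fA$ for all $a\in\ell^\infty(X)$, and $V^\ast V=1$. Hence $\hA$ is a $C^\ast$-algebra containing $P$, and $V^\ast\hA V=\fA$. The operators $\chi_{\{x\}}V(f_x\otimes f_y)V^\ast\chi_{\{y\}}$ are non-zero multiples of the matrix units, so $\hA$ contains the compact operators.

Since $\Delta(P)\ge c$, Theorem \ref{thm:paving} gives projections $p_i$ with $D\ge c/2$. (This is the known deduction of Feichtinger's conjecture from paving \cite{CCLV}.) By functional calculus, $\hA$ contains $D^{-1}$ and the identity, and therefore $\ell^\infty(X)$. Formula \eqref{eq:recover} follows from $P=VV^\ast$.
\end{proof}

A second application of paving shows that large matrix entries can be cut out without leaving the algebra.

\begin{lem}\label{lem:structure}
\begin{enumerate}[(1)]
\item $E_\varepsilon(T)\in\cE(\fA)$ for all $T\in\hA$ and $\varepsilon>0$.
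\item $\Roe(\cE(\fA))\subset\hA$.
\item If $\cE$ is compatible and $\fA=\cC(\cE)$, then $\hA=\Roe(\cE)$ and $\cE(\fA)=\cE$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Approximate $T$ within $\varepsilon/2$ by $\sum_{j=1}^Na_jVB_jV^\ast b_j$, where $\|a_j\|,\|b_j\|\le1$. Then $E_\varepsilon(T)$ is contained in $\bigcup_jE_{\varepsilon/(2N)}(VB_jV^\ast)$.

(2) Let $\mathcal F$ consist of the finite unions of graphs whose partial isometries lie in $\hA$. By Lemma \ref{lem:dilation}, $\mathcal F$ is a coarse structure and $\Roe(\mathcal F)\subset\hA$. So it suffices to prove that $E_\varepsilon(T)\in\mathcal F$ for $T\in\hA$.

Let $v$ be the partial isometry of a graph $\{(\tau(y),y):y\in Z\}\subset E_\varepsilon(T)$, and put $a=\Delta(v^\ast T)$. By Theorem \ref{thm:paving} applied to $v^\ast T$, the operator $va$ is a norm limit of finite sums
\begin{align*}
\sum_i(v\chi_{X_i}v^\ast)\,T\,\chi_{X_i}.
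\end{align*}
These belong to $\hA$, because $v\chi_{X_i}v^\ast$ is diagonal. Hence $va\in\hA$. For $y\in Z$ we have $|a(y)|=|T_{\tau(y)y}|\ge\varepsilon$. Dividing by $a$ on $Z$ gives $v\in\hA$.

(3) Clearly $\hA\subset\Roe(\cE)$. If $T\in\Roe(\cE)$, then $V^\ast p_iTp_jV\in\fA$ by compatibility, and \eqref{eq:recover} shows that $T\in\hA$. By approximation, $E_\varepsilon(T)\in\cE$ for all $T\in\Roe(\cE)$, so $\cE(\fA)\subset\cE$. Each $E\in\cE$ equals $E_1(T)$ for its indicator matrix $T\in\hA$, so (1) gives the other inclusion.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $T\in\hA$, and let $Y_k,Z_k\subset X\setminus F_k$ be finite sets. Along a suitable subsequence, the $Y_k$ are pairwise disjoint, the $Z_k$ are pairwise disjoint, and the strongly convergent sum $\sum_k\chi_{Y_k}T\chi_{Z_k}$ belongs to $\hA$.
\end{lem}
\begin{proof}
For fixed $j$, the operators $T\chi_{Z_j}$ and $\chi_{Y_j}T$ have finite rank, while $\chi_{Y_k},\chi_{Z_k}\to0$ strongly. We can therefore choose the subsequence inductively so that the sets are disjoint and
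\begin{align*}
\|\chi_{Y_k}T\chi_{Z_j}\|+\|\chi_{Y_j}T\chi_{Z_k}\|\le4^{-k}\qquad(j<k).
\end{align*}
Let $Y$ and $Z$ be the unions of the chosen sets. The sum in question differs from $\chi_YT\chi_Z\in\hA$ by a norm convergent series of finite rank operators.
\end{proof}

We now bring in the Tauberian property. It concerns only positive operators on $\cH$, and we have to turn it into a statement about all matrices in $\hA$. The key step is that small entries cannot carry a fixed part of the norm of a column.

\begin{prop}\label{prop:tight}
Let $\fA$ be Tauberian and $T\in\hA$. Then
\begin{align*}
\omega_T(\varepsilon):=\sup_{y\in X}\ \sum_{x:\,|T_{xy}|<\varepsilon}|T_{xy}|^2\longrightarrow0\qquad\text{as }\varepsilon\to0.
\end{align*}
\end{prop}
\begin{proof}
We may assume that $\|T\|\le1$. Since $\omega_T$ is increasing, the claim can fail only if there is a $\delta>0$ with $\omega_T(\varepsilon)>2\delta$ for all $\varepsilon$. Suppose that this is so.

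Choose $\varepsilon_k\le4^{-k}$ so small that $k\varepsilon_k^2\le\delta$, and that the sum above is at most $\delta$ for $\varepsilon=\varepsilon_k$ and every $y\in F_k$. The sum then exceeds $2\delta$ for some $y_k\notin F_k$, and the terms with $x\in F_k$ contribute at most $\delta$ to it. Hence there is a finite set $Y_k\subset X\setminus F_k$ such that $u_k=\chi_{Y_k}Te_{y_k}$ satisfies
\begin{align*}
\delta<\|u_k\|_2^2\le1,\qquad\|u_k\|_\infty\le\varepsilon_k.
\end{align*}

We need similar vectors in the range of $P$. Let $s(x)$, $x\in Y_k$, be independent uniform random signs, and put $w=P(su_k)$. Then
\begin{align*}
\mathbb E\|w\|_2^2=\sum_x|u_k(x)|^2\|f_x\|^2\ge c\delta.
\end{align*}
The coordinate $w(z)$ is a Rademacher sum with variance $\sigma_z^2=\sum_x|P_{zx}|^2|u_k(x)|^2$. The rows and columns of $P$ have norm at most one, so $\sigma_z^2\le\varepsilon_k^2$ and $\sum_z\sigma_z^2\le1$. Consequently
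\begin{align*}
\mathbb E\|w\|_4^4\le3\sum_z\sigma_z^4\le3\varepsilon_k^2.
\end{align*}
Thus there is a choice of signs $s_k$ for which $w_k=P(s_ku_k)$ satisfies
\begin{align*}
\|w_k\|_2^2-\varepsilon_k^{-1}\|w_k\|_4^4\ge c\delta-3\varepsilon_k.
\end{align*}
Since $\|w_k\|_2\le1$, it follows for all large $k$ that
\begin{align}\label{eq:flat}
\|w_k\|_2^2\ge c\delta/2,\qquad\|w_k\|_\infty^2\le\|w_k\|_4^2\le\varepsilon_k^{1/2}\le2^{-k}.
\end{align}

Pass to a subsequence of such $k$ as in Lemma \ref{lem:blocks}, and let $s\in\ell^\infty(X)$ agree with $s_k$ on each $Y_k$. The operator
\begin{align*}
G=Ps\sum_k\chi_{Y_k}T\chi_{\{y_k\}}=\sum_kw_k\otimes e_{y_k}
\end{align*}
lies in $\hA$, and $PG=G$. Hence $B=V^\ast GG^\ast V$ is a positive element of $\fA$. By \eqref{eq:flat} and dominated convergence,
\begin{align*}
\langle Bf_x,f_x\rangle=\|G^\ast e_x\|^2=\sum_k|w_k(x)|^2\longrightarrow0\qquad\text{as }x\to\infty.
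\end{align*}
So $B$ is compact. Then $GG^\ast=VBV^\ast$ is compact, and so is $G$. This contradicts $\|Ge_{y_k}\|^2\ge c\delta/2$.
\end{proof}

\begin{prop}\label{prop:ghost}
If $\fA$ is Tauberian, then every ghost in $\hA$ is compact.
\end{prop}
\begin{proof}
Let $T\in\hA$ be a ghost. For each $\varepsilon>0$ we have $\|Te_y\|^2\le\omega_T(\varepsilon)$ for all but finitely many $y$. By Proposition \ref{prop:tight}, $\|Te_y\|\to0$. Splitting $Pe_y$ into its large and small entries gives
\begin{align*}
\|Tp_jPe_y\|\le\sum_{x:\,(x,y)\in E_\varepsilon(P)}\|Te_x\|+\|T\|\,\omega_P(\varepsilon)^{1/2}.
\end{align*}
Since $E_\varepsilon(P)$ is sparse, the sum tends to zero as $y\to\infty$. Proposition \ref{prop:tight}, applied to $P$, now yields $\|Tp_jPe_y\|\to0$.

As $Vf_y=Pe_y$, the operators $B_{ij}=V^\ast p_iTp_jV\in\fA$ satisfy $\|B_{ij}f_y\|\to0$. The Tauberian property, applied to $B_{ij}^\ast B_{ij}$, shows that they are compact. By \eqref{eq:recover}, $T$ is compact.
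\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cE$ be compatible and have property A. Let $B\in\cC(\cE)$ be positive with $\langle Bf_x,f_x\rangle\to0$. Then $T=VBV^\ast$ is a ghost, because $|T_{xy}|^2\le T_{xx}T_{yy}$. By Lemma \ref{lem:fejer}, $T$ and $B$ are compact. So $\cC(\cE)$ is Tauberian, and $\cE(\cC(\cE))=\cE$ by Lemma \ref{lem:structure}(3).

Conversely, let $\fA$ be Tauberian and put $\cE=\cE(\fA)$. We show that $\cE$ has property A and that $\hA=\Roe(\cE)$. By Lemma \ref{lem:dilation}, this implies that $\cE$ is compatible and that $\fA=\cC(\cE)$.

Fix $E\in\cE$ and $T\in\hA$. By Lemma \ref{lem:structure}(1), there is an increasing sequence of symmetric sets $L_k\in\cE$, $k\ge1$, such that $L_k$ contains the diagonal, $E$, $E_{1/k}(T)$ and $F_k\times F_k$. For $x\ne y$, let $d(x,y)$ be the least value of $k_1+\dots+k_l$ over all chains $x=x_0,\dots,x_l=y$ with $(x_{j-1},x_j)\in L_{k_j}$. This defines a metric on $X$, and
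\begin{align*}
L_k\subset\{(x,y):d(x,y)\le k\}\subset L_k\circ\dots\circ L_k\qquad(k\text{ factors}).
\end{align*}
Thus $d$ has bounded geometry and $E\in\cE_d\subset\cE$. By Lemma \ref{lem:structure}(2), $\Roe(\cE_d)\subset\hA$. Proposition \ref{prop:ghost} and Theorem \ref{thm:RW} show that $\cE_d$ has property A. Since $E$ was arbitrary, $\cE$ has property A as well.

We claim that $T$ is quasi-local for $d$. If not, there is a $\delta>0$ such that $\|\chi_YT\chi_Z\|>3\delta$ for sets $Y,Z$ at arbitrarily large distance. Given $k$, choose $r\ge k$ with the following property: for each $x\in F_k$, the row and the column of $T$ with index $x$ have $\ell^2$-norm at most $\delta/k$ outside the ball of radius $r$ around $x$. Take $Y,Z$ as above with $d(Y,Z)>r$. Removing $F_k$ from both sets changes the norm by at most $2\delta$. So there are finite sets $Y_k,Z_k\subset X\setminus F_k$ with
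\begin{align*}
d(Y_k,Z_k)>k,\qquad\|\chi_{Y_k}T\chi_{Z_k}\|>\delta.
\end{align*}
The set $Y_k\times Z_k$ does not meet $L_k$, so all entries of this block have modulus less than $1/k$. The operator in $\hA$ provided by Lemma \ref{lem:blocks} is therefore a non-compact ghost. This contradicts Proposition \ref{prop:ghost} and proves the claim.

By Theorem \ref{thm:SZ}, $T\in\Roe(\cE_d)\subset\Roe(\cE)$. Together with Lemma \ref{lem:structure}(2), this gives $\hA=\Roe(\cE)$. Both maps preserve inclusions by their definitions.
\end{proof}

\subsection{Consequences of the classification}

For an orthonormal basis, the theorem becomes an intrinsic description of uniform Roe algebras.

\begin{cor}
Let $\fA\subset\cL(\ell^2(X))$ be a $C^\ast$-algebra containing $\ell^\infty(X)$ and the compact operators. Then $\fA$ is the uniform Roe algebra of a coarse structure with property A if and only if every positive $T\in\fA$ with compact diagonal is compact.
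\end{cor}

We return to general frames. The Tauberian property is purely qualitative, so its definition gives no reason why it should survive norm closures. Nevertheless, it does.

\begin{cor}\label{cor:nuclear}
Every Tauberian algebra is nuclear. The closure of a directed union of Tauberian algebras is Tauberian, and so every Tauberian algebra is contained in a maximal one.
\end{cor}
\begin{proof}
By the proof of Theorem \ref{thm:main}, any finite subset of $\hA$ can be approximated from a subalgebra $\Roe(\cE_d)$ for which $\cE_d$ has property A. These subalgebras are nuclear \cite[Theorem 5.5.7]{BO}. Hence so are $\hA$ and its corner $P\hA P\cong\fA$.

A directed union of compatible coarse structures with property A is again of this kind. This proves the second claim, and Zorn's lemma gives the third.
\end{proof}

The Tauberian theorems in \cite{FLW} are formulated for general ideals. In our setting, the theorem for the compact operators already implies one for every ideal.

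\begin{cor}
Let $\fA$ be Tauberian and let $\mathcal J\subset\fA$ be a closed two-sided ideal. For $B\in\fA$,
\begin{align*}
B\in\mathcal J\quad\Longleftrightarrow\quad\sum_{x\in X}\|Bf_x\|^2\,f_x\otimes f_x\in\mathcal J.
\end{align*}
\end{cor}
\begin{proof}
Define $\widehat{\mathcal J}$ in the same way as $\hA$. It is a closed ideal of $\hA$ with $V^\ast\widehat{\mathcal J}V=\mathcal J$, and it is invariant under $\Delta$ by Theorem \ref{thm:paving}. Put $T=VBV^\ast$ and $b=\Delta(T^\ast T)$, so that $b(x)=\|Bf_x\|^2$. If $B\in\mathcal J$, then $b\in\widehat{\mathcal J}$, and hence $V^\ast bV\in\mathcal J$.

Conversely, let $V^\ast bV\in\mathcal J$. Then $\widehat{\mathcal J}$ contains $PbP$, hence $b^{1/2}P$, and hence $b^{1/2}\Delta(P)$. Since $\Delta(P)\ge c$, it contains $b^{1/2}$. The approximants $T'$ from Lemma \ref{lem:fejer} satisfy $|T'_{xy}|\le b(y)^{1/2}$. So $T'=Sb^{1/2}$, where $S$ has bounded entries and the same support as $T'$. Thus $S\in\hA$ and $T'\in\widehat{\mathcal J}$. It follows that $T\in\widehat{\mathcal J}$ and $B\in\mathcal J$.
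\end{proof}

\section{Tauberian algebras in quantum harmonic analysis}\label{sec:qha}

From now on, $\Xi=\R^{2n}$ and $\cH=L^2(\R^n)$. For $z=(q,p)\in\Xi$ let $U_zh(t)=e^{ip\cdot t}h(t-q)$. These operators act irreducibly and satisfy
\begin{align*}
U_zU_w=e^{i\sigma(z,w)}U_wU_z,\qquad\sigma((q,p),(q',p'))=p\cdot q'-p'\cdot q.
\end{align*}
We use the notation of \cite{FLW}. Put $\alpha_z(B)=U_zBU_z^\ast$, and let $R$ be the parity operator. For $g\in L^1(\Xi)$, a trace class operator $A$ and $B\in\cL(\cH)$, the convolutions are
\begin{align*}
g\ast B=\int_\Xi g(z)\alpha_z(B)\,dz,\qquad A\ast B(z)=\operatorname{Tr}(B\,\alpha_z(RAR)).
\end{align*}
The algebra $\cC_1(\cH)$ consists of those $B$ for which $z\mapsto\alpha_z(B)$ is norm continuous. Under the Bargmann transform it becomes the Toeplitz algebra of the Fock space \cite{Fulsche}. We write $B\in B_0(\cH)$ if $\alpha_z(B)$ and $\alpha_z(B^\ast)$ tend to zero strongly as $z\to\infty$. We write $B\in B_{0,w}(\cH)$ if they do so weakly.

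A trace class operator $A$ is \emph{regular} if its shifts span a dense subspace of the trace class. In that case $A\ast B\in C_0(\Xi)$ if and only if $B\in B_{0,w}(\cH)$. By Wiener's theorem for operators \cite{Werner}, $A$ is regular exactly when $z\mapsto\operatorname{Tr}(AU_z)$ has no zeros.

\subsection{$\cC_1(\cH)$ and a Gabor frame}

Let $X=\frac12\Z^n\times2\pi\Z^n$, and let $\cE_0$ be the coarse structure of the Euclidean metric on $X$. Fix $\varphi\in C_c^\infty((0,1)^n)$ with $\sum_{q\in\frac12\Z^n}|\varphi(t-q)|^2=1$. By Parseval's identity for Fourier series, the vectors $f_x=U_x\varphi$, $x\in X$, form a Parseval frame. All notions from Section \ref{sec:frames} now refer to this frame.

For Schwartz functions $\psi,\psi'$ we have the standard estimate
\begin{align}\label{eq:decay}
|\langle U_z\psi,U_w\psi'\rangle|\le C(1+|z-w|)^{-2n-1},
\end{align}
where $C$ is a product of Schwartz seminorms of $\psi$ and $\psi'$.

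\begin{lem}\label{lem:positive}
Let $B\ge0$ be bounded, and let $A\ge0$ be a non-zero trace class operator. Then
\begin{align*}
A\ast B\in C_0(\Xi)\quad\Longleftrightarrow\quad B\in B_0(\cH)\quad\Longleftrightarrow\quad\langle Bf_x,f_x\rangle\to0.
\end{align*}
\end{lem}
\begin{proof}
The vectors $\psi$ with $\|B^{1/2}U_z\psi\|\to0$ form a closed subspace $L$ which is invariant under all $U_w$. So $L=\{0\}$ or $L=\cH$, and the second case is equivalent to $B\in B_0(\cH)$. The spectral decomposition $RAR=\sum_j\lambda_j\psi_j\otimes\psi_j$ gives $A\ast B(z)=\sum_j\lambda_j\|B^{1/2}U_z\psi_j\|^2$. This proves the first equivalence.

If $L=\cH$, then $\langle Bf_x,f_x\rangle\to0$. Conversely, this convergence and \eqref{eq:decay} imply
\begin{align*}
\|B^{1/2}U_z\varphi\|\le\sum_{x\in X}|\langle U_z\varphi,f_x\rangle|\,\|B^{1/2}f_x\|\longrightarrow0,
\end{align*}
so that $\varphi\in L$.
\end{proof}

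The next lemma is a discrete form of the known description of the Toeplitz algebra by band-dominated operators \cite{BF,Hagger}. We include the short proof.

\begin{lem}\label{lem:C1}
The structure $\cE_0$ is compatible, and $\cC(\cE_0)=\cC_1(\cH)$.
\end{lem}
\begin{proof}
By Schur's test, any matrix with entries $O((1+|x-y|)^{-2n-1})$ lies in $\Roe(\cE_0)$. By \eqref{eq:decay}, this applies to $P$.

Let $V_\psi$ be the analysis operator of $(U_x\psi)_{x\in X}$. Schur's test for $V_\psi V_\psi^\ast$ bounds $\|V_\psi\|$ by a Schwartz seminorm of $\psi$. Hence $V_{U_z\varphi}\to V$ in norm as $z\to0$. With $m_z(x)=e^{i\sigma(z,x)}$ we have
\begin{align*}
\alpha_z(V^\ast TV)=V_{U_z\varphi}^\ast\,m_zTm_z^\ast\,V_{U_z\varphi}.
\end{align*}
If $T$ is supported in a member of $\cE_0$, then $m_zTm_z^\ast\to T$ in norm, so $V^\ast TV\in\cC_1(\cH)$. Taking limits gives $\cC(\cE_0)\subset\cC_1(\cH)$.

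Every $B\in\cC_1(\cH)$ is a norm limit of operators $g\ast B$ with $g\in C_c^\infty(\Xi)$, and
\begin{align*}
\langle(g\ast B)f_y,f_x\rangle=\int_\Xi e^{i\sigma(z,x-y)}g(z)\,\langle U_x^\ast BU_y\,U_z^\ast\varphi,U_z^\ast\varphi\rangle\,dz.
\end{align*}
On the support of $g$, each $z$-derivative of the last factor is bounded uniformly in $x$ and $y$. Integration by parts shows that these entries decay rapidly in $|x-y|$. Thus $g\ast B\in\cC(\cE_0)$.
\end{proof}

\subsection{The converse of Pitt's theorem for operators}

\begin{thm}\label{thm:qha}
Let $\fA$ be a $C^\ast$-algebra with $\cC_1(\cH)\subset\fA\subset\cL(\cH)$, and let $A\ge0$ be a non-zero trace class operator. The following are equivalent:
\begin{enumerate}[(i)]
\item Every positive $B\in\fA$ with $A\ast B\in C_0(\Xi)$ is compact.
\item $\fA\cap B_0(\cH)=\cK(\cH)$.
\item $\fA=\cC(\cE)$ for a coarse structure $\cE\supset\cE_0$ with property A.
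\end{enumerate}
The structure in (iii) is unique.
\end{thm}
\begin{proof}
By Lemma \ref{lem:C1}, $\fA$ is admissible and every $\cE\supset\cE_0$ is compatible. Moreover, $\cE(\fA)\supset\cE(\cC(\cE_0))=\cE_0$. If $B\in B_0(\cH)$, then $B^\ast B\in B_0(\cH)$. So by Lemma \ref{lem:positive}, both (i) and (ii) say that $\fA$ is Tauberian. Now apply Theorem \ref{thm:main}.
\end{proof}

If positivity is dropped, only the Euclidean structure remains.

\begin{thm}\label{thm:max}
Every $C^\ast$-algebra $\fA$ with $\cC_1(\cH)\subsetneq\fA\subset\cL(\cH)$ contains a non-compact self-adjoint element of $B_{0,w}(\cH)$. Hence, for regular $A$, the implication \eqref{eq:pitt} fails on every $C^\ast$-algebra strictly containing $\cC_1(\cH)$.
\end{thm}
\begin{proof}
If $\fA$ is not Tauberian, this follows from Lemma \ref{lem:positive}. Otherwise $\fA=\cC(\cE)$ with $\cE\supsetneq\cE_0$. Some $E\in\cE$ then contains pairs $(x_k,y_k)$ with $|x_k-y_k|\to\infty$. As $E$ is sparse, both $x_k$ and $y_k$ tend to infinity. After passing to a subsequence, the $x_k$ are distinct and
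\begin{align*}
|x_k-y_k|\ge2^k,\qquad|y_j-y_k|\ge2^k\quad(j<k).
\end{align*}
Let $v$ be the partial isometry of this graph. Then $B=V^\ast vV=\sum_kf_{x_k}\otimes f_{y_k}$ lies in $\fA$. By \eqref{eq:decay}, $\langle Bf_{y_k},f_{x_k}\rangle\to\|\varphi\|^4$. Since $f_{y_k}\to0$ weakly, $B$ is not compact.

For Schwartz functions $\psi,\psi'$ we have
\begin{align*}
|\langle BU_z\psi,U_z\psi'\rangle|\le\sum_k|\langle U_z\psi,f_{y_k}\rangle|\,|\langle f_{x_k},U_z\psi'\rangle|.
\end{align*}
Each term tends to zero as $z\to\infty$. The $k$-th term is $O(2^{-k})$ uniformly in $z$, because $z$ has distance at least $2^{k-1}$ from $x_k$ or from $y_k$. Thus $B\in B_{0,w}(\cH)$, and its real or imaginary part is the required operator.
\end{proof}

Theorem \ref{thm:max} is closely related to the description of the Toeplitz algebra as an essential commutant, due to Xia; see \cite{Hagger}. It also explains Xia's theorem \cite{Xia} that the weakly localized operators on the Fock space generate only the Toeplitz algebra. They generate an algebra containing $\cC_1(\cH)$ on which \eqref{eq:pitt} holds \cite{IMW}, and this alone forces equality.

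The \emph{limit operators} of $B$ are the weak$^\ast$ cluster points of $\alpha_z(B)$ as $z\to\infty$. An element of $\cC_1(\cH)$ is Fredholm if and only if all its limit operators are invertible \cite{FH}. This criterion cannot be extended either.

\begin{cor}
Every $C^\ast$-algebra strictly containing $\cC_1(\cH)$ contains a non-Fredholm operator all of whose limit operators equal the identity.
\end{cor}
\begin{proof}
The self-adjoint operator $B$ from Theorem \ref{thm:max} has a point $\lambda\ne0$ in its essential spectrum. Take $1-B/\lambda$.
\end{proof}

\begin{rem}
Theorem \ref{thm:max} has no counterpart for functions. Consider the $C^\ast$-subalgebra of $L^\infty(\R)$ generated by the bounded uniformly continuous functions and the $1$-periodic step functions. It is translation-invariant and contains functions which are not slowly oscillating. For $f$ in this algebra, the functions $f(\cdot+k)$, $k\in\Z$, form a relatively compact subset of $L^\infty([0,1])$, since this property holds for the generators and passes to sums, products and uniform limits. Weak$^\ast$ convergence of these shifts to zero is therefore norm convergence on $[0,1]$. So Pitt's theorem holds on the whole algebra.
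\end{rem}

\begin{rem}
We also record the answer to a separate question from \cite[Section 2.3]{FLW}, namely whether their classes $\mathcal A_2(\tau)$ and $\mathcal A_1(\tau)$ can differ. They can, for $\mathcal A=\operatorname{BUC}(\R)$ and the weak$^\ast$ topology. Let $b(t)=\max(0,1-|t|)$, let $(k_j)$ run through each positive integer infinitely often, and put $f(t)=\sum_{j\ge1}b(k_j(t-4^j))$. The limit functions of $f$ are $0$ and the shifts of the functions $b(k\,\cdot)$, $k\ge1$. Each is uniformly continuous, but the family is not equicontinuous.
\end{rem}

\section{Tauberian theorems for metaplectic operators}\label{sec:meta}

We now test the classification on a natural family of algebras. For each $\gamma\in\mathrm{Sp}(2n,\R)$ there is a unitary $M_\gamma$, unique up to a scalar, such that $M_\gamma U_zM_\gamma^\ast$ is a multiple of $U_{\gamma z}$ for all $z$. These \emph{metaplectic operators} preserve the Schwartz space. For a countable subgroup $\Gamma\subset\mathrm{Sp}(2n,\R)$, let $\fA_\Gamma$ be the $C^\ast$-algebra generated by $\cC_1(\cH)$ and all $M_\gamma$, $\gamma\in\Gamma$. Let $\cE_\Gamma$ be the coarse structure formed by the subsets of the sets
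\begin{align*}
E_{S,r}=\{(x,y)\in X\times X:\ |x-\gamma y|\le r\text{ for some }\gamma\in S\},
\end{align*}
where $S\subset\Gamma$ is finite and $r>0$.

\begin{lem}\label{lem:meta}
We have $\cE(\fA_\Gamma)=\cE_\Gamma$. The algebra $\fA_\Gamma$ is Tauberian if and only if $\cE_\Gamma$ has property A.
\end{lem}
\begin{proof}
By \eqref{eq:decay}, $|\langle M_\gamma f_y,f_x\rangle|\le C_\gamma(1+|x-\gamma y|)^{-2n-1}$. Schur's test gives $\fA_\Gamma\subset\cC(\cE_\Gamma)$, so $\cE(\fA_\Gamma)\subset\cE_\Gamma$.

The columns of $VM_\gamma V^\ast$ have $\ell^2$-norm $\|\varphi\|$ and uniformly bounded $\ell^1$-norm. So for some $\varepsilon>0$, every column $y$ has an entry of modulus at least $\varepsilon$, and its row index lies within a fixed distance of $\gamma y$. Therefore $E_{\{\gamma\},r}$ is contained in the composition of a member of $\cE_0$ with $E_\varepsilon(VM_\gamma V^\ast)$. This proves the first claim. The second follows from Theorem \ref{thm:main} and the inclusion $\fA_\Gamma\subset\cC(\cE_\Gamma)$.
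\end{proof}

In particular, $\fA_\Gamma\ne\cC_1(\cH)$ unless $\Gamma$ is trivial. For questions of amenability we give $\Gamma$ the discrete topology. It acts on its probability vectors by $(\gamma m)(\eta)=m(\gamma^{-1}\eta)$, and on the sphere $\mathbb S$ of rays in $\Xi$. We use two standard notions \cite{AR,BO}.

The action on $\mathbb S$ is \emph{topologically amenable} if, for every finite $S\subset\Gamma$ and $\varepsilon>0$, there is a continuous map $\theta\mapsto m_\theta$ from $\mathbb S$ to the probability vectors on some finite set $S'\subset\Gamma$ such that
\begin{align*}
\|m_{\gamma\theta}-\gamma m_\theta\|_1\le\varepsilon\qquad(\gamma\in S,\ \theta\in\mathbb S).
\end{align*}
The action on $\Xi$ is \emph{amenable in Zimmer's sense} if there are Borel maps $z\mapsto m^k_z$ into the probability vectors on $\Gamma$ with $\|m^k_{\gamma z}-\gamma m^k_z\|_1\to0$ for every $\gamma$ and Lebesgue almost every $z$.

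The next proof adapts the arguments for warped cones in \cite{Roe05,SW} to linear actions on $\Xi$.

\begin{thm}\label{thm:meta}
\begin{enumerate}[(1)]
\item If the action of $\Gamma$ on $\mathbb S$ is topologically amenable, then $\fA_\Gamma$ is Tauberian.
\item If $\fA_\Gamma$ is Tauberian, then the action of $\Gamma$ on $\Xi$ is amenable in Zimmer's sense.
\end{enumerate}
\end{thm}
\begin{proof}
Write $N_\rho(w)=\{x\in X:|x-w|\le\rho\}$. By Lemma \ref{lem:meta}, both parts are statements about property A of $\cE_\Gamma$.

(1) Given $S$, $r$ and $\varepsilon$, choose $S'$ and $m$ as in the definition. Let $[x]$ be the ray through $x$, with $[0]$ chosen arbitrarily. Let $\beta_w$ be the uniform probability vector on $N_\rho(w)$, and put
\begin{align*}
\xi_x=\sum_{\eta\in S'}m_{[x]}(\eta)\,\beta_{\eta^{-1}x}.
\end{align*}
Then $\{(x,y):\xi_x(y)\ne0\}\in\cE_\Gamma$. Suppose that $|x-\gamma y|\le r$ with $\gamma\in S$. Since $\xi_y=\sum_\eta(\gamma m_{[y]})(\eta)\beta_{\eta^{-1}\gamma y}$, we get
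\begin{align*}
\|\xi_x-\xi_y\|_1\le\|m_{[x]}-\gamma m_{[y]}\|_1+\max_{\eta\in S'}\|\beta_{\eta^{-1}x}-\beta_{\eta^{-1}\gamma y}\|_1.
\end{align*}
The two centres in the last term have distance at most $r\max_{\eta\in S'}\|\eta^{-1}\|$, so this term is at most $\varepsilon$ once $\rho$ is large. The distance between the rays $[x]$ and $\gamma[y]$ tends to zero as $y\to\infty$. By uniform continuity of $m$, the first term is therefore at most $2\varepsilon$ for all but finitely many pairs $(x,y)\in E_{S,r}$.

Let $K$ be a finite set supporting $\xi_x$ and $\xi_y$ for all exceptional pairs. In every $\xi_x$, move the mass on $K$ to one fixed point of $K$. This changes only finitely many of the vectors, increases no distance, and makes $\xi_x=\xi_y$ for the exceptional pairs. Hence $\cE_\Gamma$ has property A.

(2) Let $\pi:\Xi\to X$ be a Borel choice of a nearest lattice point. Fix a finite set $S\subset\Gamma$ and $\varepsilon>0$. The pairs $(\pi(\gamma z),\pi(z))$ with $\gamma\in S$, $z\in\Xi$ form a member of $\cE_\Gamma$. Choose $(\xi_x)$ for this set and $\varepsilon$. There are a finite set $S'\subset\Gamma$ and a radius $\rho$ such that $\xi_{\pi(z)}$ is supported in $\bigcup_{\eta\in S'}N_\rho(\eta^{-1}z)$ for all $z$. Put
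\begin{align*}
m_z(\eta)=\xi_{\pi(z)}\bigl(N_\rho(\eta^{-1}z)\bigr)\quad(\eta\in S'),\qquad m_z(\eta)=0\quad(\eta\notin S').
\end{align*}
Where this is not a probability vector, replace it by the point mass at the identity.

Let $S''=S'\cup S^{-1}S'$, and call $z$ \emph{good} if the sets $N_\rho(\eta^{-1}z)$, $\eta\in S''$, are pairwise disjoint. For good $z$ and $\gamma\in S$, no replacement occurs at $z$ or at $\gamma z$, and for all $\eta\in S''$ we have
\begin{align*}
m_z(\eta)=\xi_{\pi(z)}\bigl(N_\rho(\eta^{-1}z)\bigr),\qquad m_{\gamma z}(\gamma\eta)=\xi_{\pi(\gamma z)}\bigl(N_\rho(\eta^{-1}z)\bigr).
\end{align*}
Both left-hand sides vanish for $\eta\notin S''$. Hence $\|m_{\gamma z}-\gamma m_z\|_1\le\varepsilon$.

Outside finitely many proper subspaces, the points $\eta^{-1}z$, $\eta\in S''$, are distinct, and then $tz$ is good for all large $t$. So for large $t$, the map $z\mapsto m_{tz}$ satisfies the same inequality outside a set of Gaussian measure at most $\varepsilon$. Now let $S$ increase to $\Gamma$, take $\varepsilon=2^{-k}$, and apply the Borel--Cantelli lemma.
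\end{proof}

In the following cases the two conditions give a complete answer.

\begin{cor}\label{cor:meta}
\begin{enumerate}[(1)]
\item If $\Gamma$ is amenable, then $\fA_\Gamma$ is Tauberian.
\item If $\Gamma\subset\mathrm U(n)$, then $\fA_\Gamma$ is Tauberian if and only if $\Gamma$ is amenable.
\item If $n=1$, then $\fA_\Gamma$ is Tauberian if and only if $\Gamma$ is amenable or discrete in $\mathrm{SL}(2,\R)$.
\item If $\Gamma=\mathrm{Sp}(2n,\Z)$, then $\fA_\Gamma$ is Tauberian if and only if $n=1$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Take for $m_\theta$ the uniform distribution on a F\o lner set.

(2) Lebesgue measure on the unit ball is $\Gamma$-invariant. Averaging $m_z^k$ over the ball gives asymptotically invariant probability vectors on $\Gamma$, so $\Gamma$ is amenable.

(3) A discrete subgroup of $G=\mathrm{SL}(2,\R)$ acts topologically amenably on $\mathbb S$, because $\mathbb S$ is a compact quotient of $G$ by a closed solvable subgroup \cite[Theorem 5.4.1]{BO}. If $\Gamma$ is not discrete, it normalizes the non-zero Lie algebra of its closure. If that Lie algebra is proper, then $\Gamma$ lies in a proper algebraic subgroup of $G$, so it is virtually solvable and amenable. Otherwise $\Gamma$ is dense. A countable dense subgroup does not act amenably on $G$ by translations \cite{CG,Zimmer87}. It then cannot act amenably on $\Xi$, since the maps $m^k$ could be pulled back along $g\mapsto gz_0$ for any $z_0\ne0$.

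(4) The case $n=1$ is contained in (3). In general, $\Xi\setminus\{0\}=G/H$, where $G=\mathrm{Sp}(2n,\R)$ and $H$ contains $\mathrm{Sp}(2n-2,\R)$ as a closed subgroup. A lattice in $G$ acts amenably on $G/H$ only if $H$ is amenable \cite[Corollary 4.3.7]{Zimmer84}. This fails for $n\ge2$.
\end{proof}

Maximal Tauberian algebras exist by Corollary \ref{cor:nuclear}. The last result shows that no single one can replace the family in Theorem \ref{thm:qha}.

\begin{cor}
There is no largest Tauberian algebra containing $\cC_1(\cH)$.
\end{cor}
\begin{proof}
For $n=1$, let $\gamma_1$ be an irrational rotation and $\gamma_2=\operatorname{diag}(2,\frac12)$. These generate a dense subgroup of $\mathrm{SL}(2,\R)$. For $n\ge2$, let $\gamma_1,\gamma_2$ generate a non-abelian free subgroup of $\mathrm U(n)$. By Corollary \ref{cor:meta} and its proof, the algebras of the two cyclic groups are Tauberian, while the algebra that they generate is not.
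\end{proof}

\section*{Notation}
\begin{tabular}{ll}
$\Delta(T)$, $E_\varepsilon(T)$ & diagonal of $T$; positions of its entries of modulus at least $\varepsilon$\\
$\Roe(\cE)$ & band-dominated operators on $\ell^2(X)$\\
$V$, $P$ & analysis operator and Gram matrix of the frame\\
$\cC(\cE)$ & operators on $\cH$ with band-dominated frame matrix\\
$\cE(\fA)$, $\hA$ & coarse structure of $\fA$; its associated algebra on $\ell^2(X)$\\
$\cC_1(\cH)$, $\cE_0$ & uniformly continuous operators; Euclidean coarse structure\\
$B_0(\cH)$, $B_{0,w}(\cH)$ & operators whose shifts tend to zero $\ast$-strongly, resp.\ weakly\\
$\fA_\Gamma$, $\cE_\Gamma$ & algebra and coarse structure of a group of symplectic matrices
\end{tabular}

\end{document}
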